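\documentclass[onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{construction}{Construction}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{Rank}

\begin{document}

\title{On the Maximum Length of Optimal\\ Locally Repairable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum length of an optimal $q$-ary code with information
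$(r,\delta)$-locality and fixed minimum distance $d$ is studied. Cai and
Schwartz showed that it is $\Theta(q^{\delta})$ when $2\delta<d\le 3\delta$
and $r$ divides the dimension. We extend the exponent $\delta$ to
$d\le 4\delta$ for every $r$, and to every $d>2\delta$ for $r=1$. For
arbitrary parameters we obtain optimal codes whose length has exponent
greater than $\delta-1$, whereas the earlier constructions for $d>3\delta$
have exponent at most $\delta/2+1$. We also show that the divisibility
hypothesis cannot be dropped. For $d=2\delta+2$ we determine the exponent
over prime fields for every residue of the dimension modulo $r$: it is
either $\delta$ or $\delta+1-2^{-\delta}$. In particular, the longest
optimal locally repairable codes with distance $6$ and locality $r\ge5$ over
a prime field have length $q^{11/4-o(1)}$. The previous bounds were
$\Omega(q^2)$ and $O(q^3)$.
\end{abstract}

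\section{Introduction}

\IEEEPARstart{A}{distributed} storage system must rebuild lost data
frequently, and the cost of doing so grows with the number of disks that are
read. Locally repairable codes \cite{GHSY} keep this number small. A symbol
with $(r,\delta)$-locality \cite{PKLK} belongs to a set of at most
$r+\delta-1$ symbols that can correct $\delta-1$ erasures on its own.
Locality is paid for in minimum distance, according to a Singleton-type
bound, and codes that attain this bound are called optimal. Since small
fields are cheaper to implement, one wishes to know how long an optimal
$[n,k,d]_q$ code can be when $r$, $\delta$, and $d$ are fixed and $q$ grows.
The length is unbounded for $d\le2\delta$, so the question concerns
$d>2\delta$.

For $\delta=2$ the question was raised by Guruswami, Xing, and Yuan
\cite{GXY}, who gave upper bounds and a greedy construction. For $d=6$ their
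upper bound is $O(q^3)$, while the longest known codes have length
$\Omega(q^2)$ \cite{GXY,Jin}. Constructions from sparse hypergraphs appear in
\cite{XY,ST}, including codes of length $q^{2-o(1)}$ for $d=7,8$. Upper
bounds for $d=5,6,7$ that depend on $k\bmod r$ appear in \cite{LWXY}.

For general $\delta$, all-symbol locality was treated by Cai, Miao, Schwartz,
and Tang \cite{CMST}, and information locality by Cai and Schwartz
\cite{CS}. The latter work is our starting point. It shows that
$n=O(q^\delta)$ whenever $r\mid k$ and $d>2\delta$, and it attains this order
for $d\le3\delta$ by a polynomial construction based on packings. For
$d>3\delta$ its codes have length $\Omega(q^{\tau+1})$ with $\tau<\delta/2$.
Kong, Wang, and Ge \cite{KWG} obtained longer codes in this range from sparse
hypergraphs. Their sparsity condition allows two evaluation sets to share at
most $\delta/2$ points, which limits the length to
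$O(q^{\lfloor\delta/2\rfloor+1})$. We know of no earlier construction for
$d>3\delta$ with a larger exponent.

The natural completion of the result of \cite{CS} would say that the maximum
length is $\Theta(q^\delta)$ for all $d>2\delta$ and all $k$. In this paper we
examine both the range of $d$ and the hypothesis on $k$. Concerning the range,
we construct optimal codes of length $q^{\delta-o(1)}$ for all $d\le4\delta$.
The order $\Theta(q^\delta)$ is attained if in addition $2r\le\delta$, and it
is attained for every $d$ if $r=1$. For arbitrary parameters we obtain length
$\Omega(q^{\delta-1+1/(t-1)})$, where $t=\lfloor(d-1)/\delta\rfloor$. This
improves the earlier constructions for all $\delta\ge3$ and $d>3\delta$. For
$r\ge2$ and $d>4\delta$ it leaves a gap of less than $1$ to the exponent
$\delta$, which we are unable to close.

Concerning the hypothesis on $k$, the completed statement is false. Write
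$k\equiv v\pmod r$ with $1\le v\le r$. We extend the bound $O(q^\delta)$ to
$r-v\le\delta+1$. For $r-v\ge\delta+2$ and $d=2\delta+2$, we prove the bound
$O(q^{\delta+1-2^{-\delta}})$ and construct codes over prime fields that
attain its exponent. This part rests on induced point-line matchings
\cite{HPVZ} and on Pohoata's use of totally real number fields \cite{P}; see
also Remark~\ref{rem:credit}. A related planar problem was applied to codes
with $d=6$ and $r=3$ by Ihringer and Zhou \cite{IZ}. Our results are collected
in Table~\ref{tab}.

\begin{table}[h]
\caption{The maximum length of optimal codes with information
$(r,\delta)$-locality, $d>2\delta$, and $k\equiv v\pmod r$}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Distance & Condition & Lower bound & Upper bound & Theorems\\
\hline\hline
any & $r-v\le\delta+1$ & $\Omega(q^{\delta-1+1/(t-1)})$ & $O(q^\delta)$ & \ref{thm:upper}, \ref{thm:random}\\
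$d\le4\delta$ & $r-v\le\delta+1$ & $q^{\delta-o(1)}$ & $O(q^\delta)$ & \ref{thm:upper}, \ref{thm:four}\\
$d\le4\delta$ & $2r\le\delta$ & $\Omega(q^{\delta})$ & $O(q^\delta)$ & \ref{thm:order}\\
any & $r=1$ & $\Omega(q^{\delta})$ & $O(q^\delta)$ & \ref{thm:order}\\
$d=2\delta+2$ & $r-v\ge\delta+2$ & $q^{\delta+1-2^{-\delta}-o(1)}$, $q$ prime & $O(q^{\delta+1-2^{-\delta}})$ & \ref{thm:upper}, \ref{thm:long}\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:pre} fixes notation and states the tools we use.
Section~\ref{sec:cons} gives the upper bounds and the constructions for large
distance. Section~\ref{sec:long} treats the case $d=2\delta+2$, and
Section~\ref{sec:conc} lists what remains open. The upper bounds are proved in
the appendices.

\section{Preliminaries}\label{sec:pre}

We use the following notation.
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and $\wt(c)$ is the Hamming weight of a vector $c$.
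\item For a linear code $\cC$ and a set $J$ of coordinates, $\cC|_J$ is the
projection of $\cC$ onto $J$, and $\rank(J)=\dim\cC|_J$. The subcode of words
supported in $J$ is $\cC[J]$.
\item The integers $r\ge1$, $\delta\ge2$, $d\ge2\delta+1$, and $v\in[r]$ are
fixed, and
\[
R=r+\delta-1,\qquad h=d-\delta,\qquad t=\lfloor(d-1)/\delta\rfloor .
\]
\item Asymptotic notation refers to $q\to\infty$. Implied constants may depend
on the fixed parameters.
\end{itemize}

\subsection{Locally Repairable Codes}

\begin{definition}[\cite{PKLK}]
A \emph{repair set} of a linear code $\cC$ is a set $A$ of at most $R$
coordinates such that $\cC|_A$ has minimum distance at least $\delta$. The code
has information locality, or \emph{$(r,\delta)_i$-locality}, if its repair sets
cover an information set. It has all-symbol locality, or
\emph{$(r,\delta)_a$-locality}, if they cover every coordinate.
\end{definition}

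\begin{lemma}[\cite{PKLK}]\label{lem:singleton}
A linear code of length $n$ and dimension $k$ with $(r,\delta)_i$-locality has
minimum distance at most $n-k+1-(\lceil k/r\rceil-1)(\delta-1)$.
\end{lemma}

A code that attains this bound is \emph{optimal}. If $k=(\ell-1)r+v$, then an
$[n,k,d]_q$ code with $(r,\delta)_i$-locality is optimal exactly when
\begin{equation}\label{eq:n}
n=k+\ell(\delta-1)+h=\ell R+h-(r-v).
\end{equation}

\begin{definition}
$N(q)$ is the supremum of the lengths of optimal $[n,k,d]_q$ linear codes with
$(r,\delta)_i$-locality and $k\equiv v\pmod r$.
\end{definition}

\subsection{Induced Point-Line Matchings}

\begin{definition}
An \emph{induced matching} of size $L$ in $\F_q^D$ consists of points
$x_1,\dots,x_L$ and affine lines $\lambda_1,\dots,\lambda_L$ such that
$x_i\in\lambda_j$ if and only if $i=j$.
\end{definition}

\begin{lemma}\label{lem:matching}
For fixed $D\ge1$, every induced matching in $\F_q^D$ has size
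$O(q^{D-2^{1-D}})$.
\end{lemma}

\begin{remark}\label{rem:credit}
We recall Lemma~\ref{lem:matching}, the plan of its proof, and the sharpness of
its exponent over prime fields from an unrefereed treatment of the finite-field
Nikodym problem, for which we are unable to supply a reference. We claim no
priority for these statements about matchings. Nothing below relies on that
source: Lemma~\ref{lem:matching} is proved in Appendix~\ref{app:matching}, and
Section~\ref{sec:long} is self-contained.
\end{remark}

\section{Bounds and Constructions for Locally Repairable Codes}\label{sec:cons}

All our codes consist of local MDS codes joined by $h$ global checks.

\begin{definition}
A \emph{system} of size $\ell$ and redundancy $h$ is a family
$(C_i,\phi_i)_{i\in[\ell]}$, where $C_i$ is an $[R,r,\delta]_q$ MDS code and
$\phi_i:C_i\to\F_q^h$ is linear. For $\bm c=(c_1,\dots,c_\ell)\in\bigoplus_iC_i$
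let $\Phi(\bm c)=\sum_i\phi_i(c_i)$. The system is \emph{good} if
\begin{equation}\label{eq:good}
\wt(\bm c)+\wt(\Phi(\bm c))\ge h+\delta
\end{equation}
for all $\bm c\ne0$. It is \emph{weakly good} if \eqref{eq:good} holds for all
$\bm c\neq0$ with $\Phi(\bm c)=0$.
\end{definition}

\begin{lemma}\label{lem:code}
Let $k=(\ell-1)r+v$ and let $n$ be given by \eqref{eq:n}. A good system of size
$\ell$ and redundancy $h$ yields an optimal $[n,k,d]_q$ code with
$(r,\delta)_i$-locality. If $h\le r-v$, then a weakly good system suffices, and
the code can be chosen to have $(r,\delta)_a$-locality.
\end{lemma}
\begin{IEEEproof}
For the first claim, shorten the code $\{(\bm c,\Phi(\bm c))\}$ in $r-v$
coordinates of $C_\ell$. The result has length $n$ and dimension $k$, and the
coordinates of $\bm c$ contain an information set. For the second claim, shorten
the code $\ker\Phi$ in $r-v-h$ coordinates. The result has length $n$ and
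dimension at least $k$, and we take a $k$-dimensional subcode. In both cases the
remaining coordinates of each $C_i$ form a repair set, and the distance is at
least $d$ by \eqref{eq:good}. Lemma~\ref{lem:singleton} gives equality.
\end{IEEEproof}

The following theorem is the benchmark for our constructions. It is proved in
Appendix~\ref{app:upper}. The case $v=r$ of part (I) is due to \cite{CS}.

\begin{theorem}\label{thm:upper}
\mbox{}
\begin{itemize}
\item[(I)] If $\min\{h,r-v\}\le\delta+1$, then $N(q)=O(q^\delta)$.
\item[(II)] If $\min\{h,r-v\}=\delta+2$, then $N(q)=O(q^{\delta+1-2^{-\delta}})$.
\end{itemize}
\end{theorem}

\subsection{Optimal Locally Repairable Codes with Arbitrary Distance}

We first choose the global checks at random. For $\delta=2$ the resulting
exponent is that of the greedy construction in \cite{GXY}.

\begin{theorem}\label{thm:random}
For all $r$, $\delta$, $v$, and $d>2\delta$, there are good systems of size
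$\Omega(q^{\delta-1+1/(t-1)})$. Hence $N(q)=\Omega(q^{\delta-1+1/(t-1)})$.
\end{theorem}
\begin{IEEEproof}
Let $q\ge R$, and let every $C_i$ be the same $[R,r,\delta]_q$ Reed-Solomon code
$C$. A \emph{pattern of order $s\ge1$} consists of an $s$-set $I\subseteq[\ell]$,
sets $J_i\subseteq[R]$ with $|J_i|\ge\delta$ for $i\in I$, and a set
$S\subseteq[h]$ with $|S|=W-\delta+1$, where $W=\sum_{i\in I}|J_i|$. Since
$s\delta\le W\le d-1$, we have $s\le t$. Call the pattern \emph{bad} if the map
\begin{equation}\label{eq:map}
\bigoplus_{i\in I}C[J_i]\longrightarrow\F_q^S,\qquad \bm c\longmapsto\Phi(\bm c)|_S
\end{equation}
is not injective. If $\bm c\ne0$ violates \eqref{eq:good}, then $\Phi(\bm c)$ has
at least $\wt(\bm c)-\delta+1$ zero entries. The supports of the nonzero $c_i$,
together with that many zero positions, then form a bad pattern. Thus a system
without bad patterns is good.

Choose the $\phi_i$ independently and uniformly. Then \eqref{eq:map} is a
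uniformly random linear map on a space of dimension $W-s(\delta-1)$. A union
bound over its one-dimensional subspaces shows that the pattern is bad with
probability at most
\begin{equation}\label{eq:prob}
2q^{W-s(\delta-1)-1}\,q^{-(W-\delta+1)}=2q^{-(s-1)(\delta-1)-1}.
\end{equation}
There are at most $2^{tR+h}\ell^s$ patterns of order $s$. Put $K=2^{tR+h+1}$,
$\epsilon=1/(8Kt)$, and $\ell=\lfloor\epsilon q^{\delta-1+1/(t-1)}\rfloor$. For
large $q$ the expected number of bad patterns is at most
\[
K\sum_{s=1}^{t}\ell^sq^{-(s-1)(\delta-1)-1}
\le K\ell\left(\frac1q+(t-1)\epsilon\right)\le\frac\ell4 .
\]
Fix a choice with at most $\ell/4$ bad patterns, and delete one index of each.
The remaining system is good, and Lemma~\ref{lem:code} applies.
\end{IEEEproof}

\subsection{Optimal Locally Repairable Codes with Distance at Most $4\delta$}

Up to a scaling of the global symbols, the following is the polynomial
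construction of \cite{CS}. What is new here is the choice of its blocks.

\begin{construction}[\cite{CS}]\label{cons:poly}
Let $S\subseteq\F_q$ have size $h$, and let the \emph{blocks} $A_1,\dots,A_\ell$
be $R$-subsets of $\F_q\setminus S$. Put $g_i(x)=\prod_{a\in A_i}(x-a)$. The code
$C_i$ consists of the words $c_i=(f_i(a))_{a\in A_i}$ with $f_i\in\F_q[x]$ and
$\deg f_i<r$, and
\[
\phi_i(c_i)=\bigl(f_i(z)/g_i(z)\bigr)_{z\in S}.
\]
\end{construction}

\begin{lemma}\label{lem:rational}
In Construction~\ref{cons:poly}, if the rational function $F=\sum_if_i/g_i$ is
nonzero, then $\bm c$ satisfies \eqref{eq:good}.
\end{lemma}
\begin{IEEEproof}
The poles of $f_i/g_i$ are simple, and they form the support of $c_i$. Each
$f_i/g_i$ vanishes to order at least $\delta$ at infinity. Hence $F=P/G$ in
lowest terms, with $\deg P\le\deg G-\delta\le\wt(\bm c)-\delta$. So $F$ has at
most $\wt(\bm c)-\delta$ zeros in $S$, which is \eqref{eq:good}.
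\end{IEEEproof}

The next lemma is a variant of the constructions of Behrend \cite{Beh} and of
Ruzsa and Szemer\'edi \cite{RS}, which were applied to codes with $\delta=2$ in
\cite{XY}. Related higher-dimensional versions are due to Alon and Shapira
\cite{AS}, and to Gowers and Janzer \cite{GJ}, who also use congruent
configurations of vectors.

\begin{lemma}\label{lem:blocks}
A set of size $q-h$ has a family of $q^\delta e^{-O(\sqrt{\ln q})}$ subsets of
size $R$ with the following properties.
\begin{itemize}
\item[(I)] Any two members share fewer than $\delta$ points.
\item[(II)] Among any three members, one has fewer than $\delta$ points in the
union of the other two.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Put $B=\delta R^{\delta}$, $m=\lceil\sqrt{\ln q}\,\rceil$, and
$M=\lfloor B^{-1}((q-h)/R)^{1/m}\rfloor$. Consider the vector polynomials
$p(x)=\sum_{i=0}^{\delta-1}\bm p_ix^i$ with $\bm p_i\in[M]^m$. The Gram matrix
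$(\bm p_i\cdot\bm p_j)_{i,j}$ takes at most $(mM^2)^{\delta^2}$ values. Hence some
class $\cF$ of polynomials with a common Gram matrix has size at least
\[
M^{m\delta}(mM^2)^{-\delta^2}=q^\delta e^{-O(\sqrt{\ln q})}.
\]
To $p\in\cF$ assign the set $\{(x,p(x)):x\in[R]\}$. These sets lie in
$[R]\times[BM]^m$, which has at most $q-h$ elements. Property (I) holds because
the polynomials have degree less than $\delta$.

Suppose that distinct $p_1,p_2,p_3\in\cF$ violate (II), and let
$Z_{ij}=\{x\in[R]:p_i(x)=p_j(x)\}$. The union of any two of
$Z_{12},Z_{23},Z_{13}$ has size at least $\delta$. Let $\Pi$ be the space of real
polynomials of degree less than $\delta$, and let $U_{ij}\subseteq\Pi$ consist of
those that vanish on $Z_{ij}$. These three subspaces pairwise intersect in $\{0\}$.
Therefore both coordinate projections are injective on
\[
\Sigma=\{(\alpha,\beta)\in U_{12}\times U_{23}:\alpha+\beta\in U_{13}\},
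\]
and their images intersect in $\{0\}$. It follows that there is a linear map
$\Gamma:\Pi\to\Pi$ with $\Gamma\alpha=\Gamma\beta=\alpha$ for all
$(\alpha,\beta)\in\Sigma$.

Apply $\Gamma$ to each of the $m$ components of a vector polynomial. Every
component of the pair $(p_1-p_2,\,p_2-p_3)$ lies in $\Sigma$, so
\[
\Gamma p_1-\Gamma p_2=\Gamma p_2-\Gamma p_3=p_1-p_2\ne0 .
\]
The sum of the squares of all coefficients of $\Gamma p$ depends only on the Gram
matrix of $p$. Thus $\Gamma p_1,\Gamma p_2,\Gamma p_3$ are three distinct collinear
points on a Euclidean sphere, a contradiction.
\end{IEEEproof}

\begin{theorem}\label{thm:four}
If $2\delta<d\le4\delta$, then $N(q)\ge q^\delta e^{-O(\sqrt{\ln q})}$ for all $r$
and $v$. If also $r-v\le\delta+1$, and in particular if $r\mid k$, then
$N(q)=q^{\delta+o(1)}$.
\end{theorem}
\begin{IEEEproof}
Use the sets of Lemma~\ref{lem:blocks} as the blocks in
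Construction~\ref{cons:poly}. Suppose that $\bm c\ne0$ violates \eqref{eq:good}.
Then $\wt(\bm c)<4\delta$, so at most three of the $c_i$ are nonzero. By
Lemma~\ref{lem:rational} we have $\sum_if_i/g_i=0$, so every pole of one summand is
a pole of another. Hence each block with $c_i\ne0$ has at least $\delta$ points in
the union of the other such blocks. This is impossible for one block, and
Lemma~\ref{lem:blocks} excludes two or three blocks. The system is therefore good.
Now apply Lemma~\ref{lem:code} and Theorem~\ref{thm:upper}.
\end{IEEEproof}

\subsection{Optimal Locally Repairable Codes with Length $\Theta(q^\delta)$}

We first observe that, for $r\ge2$ and $d>3\delta$, no choice of blocks brings
Construction~\ref{cons:poly} to the order $q^\delta$.

\begin{proposition}\label{prop:barrier}
If the system of Construction~\ref{cons:poly} is weakly good, then
$\ell=O(q^{\delta-1+1/\lfloor t/2\rfloor})$. If moreover $r\ge2$ and $t\ge3$, then
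$\ell=o(q^\delta)$.
\end{proposition}
\begin{IEEEproof}
For a $\delta$-set $J\subseteq A_i$, the function $\prod_{a\in J}(x-a)^{-1}$
corresponds to a word of weight $\delta$ in $C_i$. Hence two blocks share fewer
than $\delta$ points. Some $(\delta-2)$-set $T$ lies in
$\Omega(\ell/q^{\delta-2})$ blocks, and for these blocks the sets $A_i\setminus T$
pairwise share at most one point. Suppose that $s\le t$ distinct such sets contain,
respectively, the edges $\{a_j,a_{j+1}\}$ of a cycle. Then the identity
\[
\prod_{a\in T}(x-a)^{-1}\sum_{j\bmod s}
\left(\frac1{x-a_j}-\frac1{x-a_{j+1}}\right)=0
\]
gives a word of weight $s\delta<d$ in $\ker\Phi$, which is excluded. So choosing a
pair from each $A_i\setminus T$ gives a graph of girth greater than $t$. By the
Moore bound it has $O(q^{1+1/\lfloor t/2\rfloor})$ edges. If $r\ge2$ and $t\ge3$,
choosing a triple from each gives a linear triple system without triangles, which
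has $o(q^2)$ triples \cite{RS}.
\end{IEEEproof}

The next two constructions pass this limit. The first uses irreducible
denominators, as generalized Goppa codes do \cite{BS}. The second uses an elliptic
quadric.

\begin{theorem}\label{thm:order}
We have $N(q)=\Theta(q^\delta)$ in each of the following cases:
\begin{itemize}
\item[(I)] $r=1$ and $d>2\delta$ is arbitrary;
\item[(II)] $2r\le\delta$ and $2\delta<d\le4\delta$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
Theorem~\ref{thm:upper}(I) applies in both cases, so it suffices to find good
systems of size $\Omega(q^\delta)$.

For (I), let $g_1,\dots,g_\ell$ be the monic irreducible polynomials of degree
$\delta$ over $\F_q$, so that $\ell=(1+o(1))q^\delta/\delta$. Let $C_i$ be the
repetition code of length $\delta$, fix an $h$-set $S\subseteq\F_q$, and put
$\phi_i(\gamma,\dots,\gamma)=(\gamma/g_i(z))_{z\in S}$. If exactly $s\ge1$ of the
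scalars $\gamma_i$ are nonzero, then $\sum_i\gamma_i/g_i\ne0$ by the uniqueness of
partial fractions, and its numerator has degree at most $(s-1)\delta$. The left side
of \eqref{eq:good} is thus at least $s\delta+h-(s-1)\delta=h+\delta$.

For (II), let $E$ be the extension of $\F_q$ of degree $\lceil\delta/2\rceil$. Let
$C$ be an $[R,r,\delta]_q$ code, and let $\iota:C\to E$ be an $\F_q$-linear
injection. Let $Q$ be an anisotropic binary quadratic form over $E$. The restriction
of $Q$ to any affine line has degree exactly $2$, so any three of the vectors
$(1,x,y,Q(x,y))$ are linearly independent over $E$. With $K$ and $\epsilon$ as in
the proof of Theorem~\ref{thm:random}, choose $\ell=\lfloor\epsilon q^\delta\rfloor$
distinct points $(x_i,y_i)\in E^2$, and define
\[
\psi_i(c)=\iota(c)\,\bigl(1,x_i,y_i,Q(x_i,y_i)\bigr)\in V:=\iota(C)\times E^3 .
\]
The maps $\psi_i$ are injective, and the sum of any three of their images is direct.
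Also $\dim_{\F_q}V=r+3\lceil\delta/2\rceil\le2\delta+1$.

Put $\phi_i=\Gamma\psi_i$, where $\Gamma:V\to\F_q^h$ is a uniformly random linear
map. For patterns of order at most $2$ the map \eqref{eq:map} is still uniformly
random. By \eqref{eq:prob}, the expected number of bad patterns of these orders is at
most $K\ell(1/q+\epsilon)\le\ell/4$. With probability at least $1/2$ there are at
most $\ell/2$ of them. With probability $1-O(1/q)$, the map $\Gamma$ remains
injective after projection onto any set of at least $2\delta+1$ coordinates. In that
event no pattern of order $3$ is bad, since such a pattern has $|S|\ge2\delta+1$. As
$t\le3$, there are no other patterns. Fix $\Gamma$ with both properties, and delete
one index of each bad pattern.
\end{IEEEproof}

\section{Optimal Locally Repairable Codes Longer than $q^\delta$}\label{sec:long}

In this section $d=2\delta+2$, so $h=\delta+2$, and $q$ is a large prime. We start
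from one local code and move its global checks by many shears of $\F_q^h$. The shears
are built from trace-zero elements of a totally real field, following \cite{P}. An
induced matching protects one point from one line. Here we must protect all the points
of one configuration from all the lines of another.

\subsection{The Local Code and the Ring}

Let $C=\{c\in\F_q^R:\sum_jc_jj^i=0\text{ for }0\le i\le\delta-2\}$, and let
$\phi(c)=(\sum_jc_jj^i)_{i=\delta-1}^{2\delta}$. By the Vandermonde determinant, $C$
is an $[R,r,\delta]_q$ code, and
\begin{equation}\label{eq:single}
\phi(c)\ne0\quad\text{for } c\in C \text{ with } 0<\wt(c)\le2\delta+1 .
\end{equation}
For $J\subseteq[R]$ let $c^J$ be the vector with entries
$\prod_{j'\in J\setminus\{j\}}(j-j')^{-1}$ for $j\in J$, and zeros elsewhere. By the
formula for divided differences, $\sum_jc^J_jj^i$ is the complete homogeneous
symmetric polynomial of degree $i-|J|+1$ in the elements of $J$. This is $0$ in
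negative degree and $1$ in degree zero. So $\phi(c^J)$ is the reduction of an integer
vector, which begins with $1$ if $|J|=\delta$ and with $0,1$ if $|J|=\delta+1$. Writing
$\F_q^h=\F_q\times\F_q\times\F_q^\delta$, we obtain the following.
\begin{itemize}
\item If $|J|=\delta$, then $\phi(C[J])$ is spanned by a vector $(1,\xi,\bm\omega)$.
\item If $|J|=\delta+1$, then $\phi(C[J])$ is spanned by vectors $(1,0,\bm\zeta)$ and
$(0,1,\bm\eta)$.
\end{itemize}
Here $\xi\in\Z$ and $\bm\omega,\bm\zeta,\bm\eta\in\Z^\delta$ depend on $J$ but not on
$q$. Fix an integer $Q$ larger than all the numbers $|\eta_j\xi+\zeta_j-\omega_j|$,
taken over all $j\in[\delta]$ and all choices of the two supports.

Next fix $\nu=2^s$ with $s\ge1$, and fix $2s$ distinct primes
$p_1,p_1',\dots,p_s,p_s'$. For each $i$ choose $m_i\in\{p_i,p_i',p_ip_i'\}$ that is a
square modulo $q$. The ring $\cO=\Z[\sqrt{m_1},\dots,\sqrt{m_s}]$ has the $\Z$-basis
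$\{\sqrt{m_I}:I\subseteq[s]\}$, where $m_I=\prod_{i\in I}m_i$, and it admits a ring
homomorphism $\alpha\mapsto\bar\alpha$ onto $\F_q$. For
$\alpha=\sum_I\alpha_I\sqrt{m_I}$ put $\|\alpha\|=\max_I|\alpha_I|$, and let
$\tau(\alpha)=\alpha_\varnothing$ be the normalized trace. Then
\[
\ip{\alpha,\beta}:=\tau(\alpha\beta)=\sum_Im_I\alpha_I\beta_I,
\qquad \|\alpha\beta\|=O(\|\alpha\|\,\|\beta\|).
\]
Implied constants in this section may depend on $\nu$. They do not depend on $q$,
because only finitely many rings $\cO$ occur.

If $\alpha\ne0$ and $\bar\alpha=0$, then $\alpha\cO$ has finite index at least $q$ in
$\cO$. This index is the absolute value of the determinant of multiplication by
$\alpha$, which is $O(\|\alpha\|^\nu)$. Hence
\begin{equation}\label{eq:lift}
\alpha\ne0\ \text{ and }\ \bar\alpha=0\quad\Longrightarrow\quad\|\alpha\|=\Omega(q^{1/\nu}).
\end{equation}
For a positive integer $Y$ let
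$\Lambda(Y)=\{\alpha\in\cO:\tau(\alpha)=0,\ \|\alpha\|\le Y\}$. This set has
$(2Y+1)^{\nu-1}$ elements.

\subsection{The Construction}

\begin{construction}\label{cons:shear}
Let $M$ be a positive integer, and put
\[
X=M^{2^\delta},\qquad M_j=M^{2^{j-1}}\quad(1\le j\le\delta),\qquad
T_j=Q\prod_{i=j+1}^{\delta}(2M_i+1)\quad(0\le j\le\delta).
\]
Let $\cY$ be a largest subset of $\Lambda(M_1)\times\dots\times\Lambda(M_\delta)$ on
which the Gram matrix $(\ip{y_i,y_j})_{i,j}$ of $\bm y=(y_1,\dots,y_\delta)$ is
constant. For each index $u=(\bm y,\bm b)\in\cY\times\Lambda(X)^\delta$ put
$a=\sum_jT_jy_j$, and define an invertible linear map of
$\F_q\times\F_q\times\F_q^\delta$ by
\[
G_u(z,x,\bm w)=\bigl(z,\ x+\bar az,\ \bm w+x\bar{\bm y}+z\bar{\bm b}\bigr).
\]
The system consists of the pairs $(C,G_u\phi)$.
\end{construction}

\begin{lemma}\label{lem:shear}
There is a constant $\epsilon>0$ such that the system of Construction~\ref{cons:shear}
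is weakly good whenever $X\le\epsilon q^{1/\nu}$.
\end{lemma}
\begin{IEEEproof}
Suppose that $\Phi(\bm c)=0$ and $0<\wt(\bm c)\le2\delta+1$. By \eqref{eq:single} and
the inequality $3\delta>2\delta+1$, exactly two components of $\bm c$ are nonzero. One
of them, with index $u'=(\bm y',\bm b')$, has weight $\delta$. The other, with index
$u=(\bm y,\bm b)\ne u'$, has weight at most $\delta+1$. The shears preserve the first
coordinate, so after scaling we have
\[
G_{u'}(1,\xi,\bm\omega)=G_u(1,x,x\bm\eta+\bm\zeta)
\]
for some $x\in\F_q$. The second coordinate gives $x=\xi+\bar a'-\bar a$. The remaining
coordinates then give $\bar E_j=0$ for all $j\in[\delta]$, where
\[
E_j=(y_j+\eta_j)(a'-a)-\xi(y_j'-y_j)-(b_j'-b_j)+\kappa_j\in\cO,
\qquad\kappa_j=\eta_j\xi+\zeta_j-\omega_j .
\]
We prove by induction on $j$ that $E_j=0$, $\kappa_j=0$, and $y_j'=y_j$.

Let $\rho_j=\sum_{i>j}T_iy_i$, and define $\rho_j'$ in the same way. Since
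$T_{j-1}=(2M_j+1)T_j$, a downward induction gives
\begin{equation}\label{eq:tail}
\|\rho_j\|,\ \|\rho_j'\|<T_j/2\qquad(0\le j\le\delta).
\end{equation}
Assume that $y_i'=y_i$ for all $i<j$. Then $a'-a=\rho_{j-1}'-\rho_{j-1}$, so
\[
\|a'-a\|<T_{j-1}=O\bigl(M^{2^\delta-2^{j-1}}\bigr)=O(X/M_j).
\]
Hence $\|E_j\|=O(X)$. If $\epsilon$ is small enough, \eqref{eq:lift} forces $E_j=0$.
The numbers $\xi,\eta_j,\kappa_j$ are rational integers, and
$a,a',y_j,y_j',b_j,b_j'$ have trace zero. Therefore
\[
0=\tau(E_j)=\ip{y_j,a'-a}+\kappa_j .
\]
The inner product is a multiple of $Q$, and $|\kappa_j|<Q$. So both terms vanish.

Put $\Delta=y_j'-y_j$, so that $a'-a=T_j\Delta+\rho_j'-\rho_j$. As $\bm y$ and $\bm y'$
have the same Gram matrix, we have $\ip{y_j,\Delta}=-\frac12\ip{\Delta,\Delta}$ and
$\ip{y_j,\rho_j}=\ip{y_j',\rho_j'}$. It follows that
\[
0=-\ip{y_j,a'-a}=\frac{T_j}2\ip{\Delta,\Delta}+\ip{\Delta,\rho_j'}
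=\sum_Im_I\Delta_I\left(\frac{T_j}2\Delta_I+(\rho_j')_I\right).
\]
By \eqref{eq:tail}, every summand with $\Delta_I\ne0$ is positive. Thus $\Delta=0$,
which completes the induction.

We now have $\bm y'=\bm y$ and $a'=a$, and the equations $E_j=\kappa_j=0$ give
$\bm b'=\bm b$. This contradicts $u\ne u'$.
\end{IEEEproof}

\begin{theorem}\label{thm:long}
Let $d=2\delta+2$ and $r-v\ge\delta+2$. As $q\to\infty$ through the primes, there are
optimal $[n,k,d]_q$ codes with $(r,\delta)_a$-locality, $k\equiv v\pmod r$, and
$n\ge q^{\delta+1-2^{-\delta}-o(1)}$.
\end{theorem}
\begin{IEEEproof}
Take the largest $M$ allowed by Lemma~\ref{lem:shear}, so that $X=\Theta(q^{1/\nu})$.
The entries of a Gram matrix are integers of size $O(X)$, so there are
$O(X^{\delta^2})$ such matrices. Since $\prod_jM_j=X^{1-2^{-\delta}}$, the size of the
system is
\[
\Omega\left(X^{(\nu-1)(\delta+1-2^{-\delta})-\delta^2}\right)
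=\Omega\left(q^{\delta+1-2^{-\delta}-(\delta^2+\delta+1)/\nu}\right).
\]
Lemma~\ref{lem:code} applies because $h\le r-v$. As $\nu$ can be fixed arbitrarily
large, the theorem follows.
\end{IEEEproof}

Theorems~\ref{thm:upper}, \ref{thm:random}, and~\ref{thm:long} together settle the
exponent at distance $2\delta+2$ over prime fields.

\begin{corollary}
Let $d=2\delta+2$. As $q\to\infty$ through the primes,
\[
\lim\frac{\ln N(q)}{\ln q}=
\begin{cases}
\delta,&\text{if } r-v\le\delta+1,\\
\delta+1-2^{-\delta},&\text{if } r-v\ge\delta+2.
\end{cases}
\]
In particular, for every $r\ge5$ the longest optimal codes with distance $6$ and
$(r,2)_a$-locality over a prime field have length $q^{11/4+o(1)}$.
\end{corollary}

\begin{remark}
Taking one point and one line from each member of the system gives an induced matching
of size $q^{D-2^{1-D}-o(1)}$ in $\F_q^D$, where $D=\delta+1$. This exceeds the bound
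$O(q^{D-1/D})$ conjectured in \cite{CY}; see Remark~\ref{rem:credit} regarding
priority.
\end{remark}

\section{Conclusion}\label{sec:conc}

For $r\mid k$, we showed that the maximum length of optimal codes with
$(r,\delta)_i$-locality has exponent $\delta$ throughout $2\delta<d\le4\delta$, and for
every $d>2\delta$ when $r=1$. In the remaining cases the exponent lies between
$\delta-1+1/(t-1)$ and $\delta$. Without the hypothesis $r\mid k$ the exponent can exceed
$\delta$, and we determined it for $d=2\delta+2$ over prime fields.

We have neither proved nor disproved that $N(q)=\Theta(q^\delta)$ for $r\mid k$ and all
$d>2\delta$. By Proposition~\ref{prop:barrier}, a proof would need codes other than those
of Construction~\ref{cons:poly}. The exponent for $r-v\ge\delta+2$ and $d\ge2\delta+3$
also remains open, as does the analogue of Theorem~\ref{thm:long} for general prime
powers.

\appendices

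\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

The following lemma is a partial converse of Lemma~\ref{lem:code}. It extends the
structure theorem used in \cite{CS} for $r\mid k$.

\begin{lemma}\label{lem:structure}
Let $\cC$ be an optimal $[n,k,d]_q$ code with $(r,\delta)_i$-locality and
$k=(\ell-1)r+v$. Then there is a weakly good system of size at least $\ell-(R+1)(r-v)$
and redundancy $h_0=\max\{\delta+1,\min\{h,r-v\}\}$.
\end{lemma}
\begin{IEEEproof}
Choose repair sets $A_1,A_2,\dots$ such that the rank of $U_j=A_1\cup\dots\cup A_j$
increases at every step, until it reaches $k$. Put $U_0=\varnothing$, and let $r_j\ge1$
be the $j$th increment. Any $\delta-1$ symbols of $A_j$ are determined by its other
symbols. Hence $|A_j\setminus U_{j-1}|\ge\delta$, and
\begin{equation}\label{eq:incr}
r_j\le|A_j\setminus U_{j-1}|-(\delta-1)\le r .
\end{equation}
So there are at least $\ell$ steps, and $|U_\ell|-\rank(U_\ell)\ge\ell(\delta-1)$. If
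$\rank(U_\ell)<k$, then $U_\ell$ extends to a set of rank $k-1$ and size at least
$k-1+\ell(\delta-1)$. Some nonzero codeword vanishes on this set, and by \eqref{eq:n} its
weight is at most $h+1<d$. Thus there are exactly $\ell$ steps, and
$\sum_j(r-r_j)=r-v$.

Call $A_j$ \emph{full} if $r_j=r$. At most $r-v$ of the sets are not full. By
\eqref{eq:incr}, a full set has size $R$ and is disjoint from $U_{j-1}$. So the full sets
are pairwise disjoint, and for each of them $C_j=\cC|_{A_j}$ is an $[R,r,\delta]_q$ code.
Let $I$ index the full sets that meet none of the non-full sets. Then
$|I|\ge\ell-(R+1)(r-v)$.

For each $j\in[\ell]$, choose $\delta-1$ symbols in $A_j\setminus U_{j-1}$ and express them
in terms of the other symbols of $A_j$. This gives $\ell(\delta-1)$ local parity checks.
They are triangular on the chosen coordinates, hence independent. For a full set they define
$C_j$. By \eqref{eq:n}, they extend to a parity-check matrix of $\cC$ by an $h\times n$
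matrix $H$.

At least $h-(r-v)$ coordinates lie outside $U_\ell$, so we can pick $h-h_0$ such coordinates.
The local checks vanish on them and $h-h_0<d$, so their columns in $H$ are independent. Let
$W$ be the span of these columns. For $j\in I$, let
$\phi_j:C_j\to\F_q^h/W\cong\F_q^{h_0}$ be given by the columns of $H$ indexed by $A_j$. If
$\bm c\ne0$ and $\sum_{j\in I}\phi_j(c_j)=0$, then $\bm c$ can be completed to a codeword of
$\cC$ using only the $h-h_0$ picked coordinates. Hence
$\wt(\bm c)\ge d-(h-h_0)=h_0+\delta$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:upper}]
By \eqref{eq:n}, it suffices to bound the size of the system in Lemma~\ref{lem:structure}.
Choose a word $c_j\in C_j$ of weight $\delta$ for each $j$.

In case (I) we have $h_0=\delta+1$. The vectors $\phi_j(c_j)$ are nonzero and pairwise
non-proportional, because $2\delta<h_0+\delta$. So there are at most
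$(q^{\delta+1}-1)/(q-1)$ of them.

In case (II) we have $h_0=\delta+2$ and $r\ge2$. Let $J_j$ be a set of $\delta+1$ coordinates
containing the support of $c_j$. In the projective space of $\F_q^{\delta+2}$, the vector
$\phi_j(c_j)$ defines a point $x_j$, and $\phi_j(C_j[J_j])$ defines a line $\lambda_j$ through
it. For $i\ne j$ we have $x_i\notin\lambda_j$, because $2\delta+1<h_0+\delta$. By averaging,
some hyperplane contains at most half of the points $x_j$. Removing it leaves an induced
matching in $\F_q^{\delta+1}$ on the other points. Now apply Lemma~\ref{lem:matching} with
$D=\delta+1$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:matching}}\label{app:matching}

We work over the algebraic closure $\overline{\F}_q$. Let $V\subseteq\overline{\F}_q^{\,D}$ be
an irreducible variety of dimension $e\ge1$ whose projective closure has degree $\Delta$. Let
$A$ be its coordinate ring, and let $\fm_x$ be the maximal ideal of a point $x\in V$. Write
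$A_{\le u}$ for the image in $A$ of the polynomials of degree at most $u$, and put
$H(u)=\dim A_{\le u}$. We use two published facts. The first is Chardin's bound \cite{Ch},
\begin{equation}\label{eq:chardin}
H(u)\le\Delta\binom{u+e}{e}\le\Delta(u+1)^e .
\end{equation}
The second is B\'ezout's inequality \cite[Ch.~I, \S7]{Har}: for $0\ne g\in A_{\le u}$, the
components of $V\cap\{g=0\}$ have dimension $e-1$, and their degrees sum to at most $u\Delta$.

\begin{lemma}\label{lem:hilbert}
For all integers $u\ge0$ and $\mu\ge1$ the following hold.
\begin{itemize}
\item[(I)] $H(u+1)-H(u)\le DH(u)/(u+1)$.
\item[(II)] $\dim A/\fm_x^\mu\ge\mu^e/e!$ for every $x\in V$.
\item[(III)] $A_{\le q(\mu+D)}$ maps onto $\bigoplus_{x\in V\cap\F_q^D}A/\fm_x^\mu$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
For (I), fix a graded monomial order. The standard monomials of the ideal of $V$ are closed
under taking divisors, and $H(u)$ counts those of degree at most $u$. Let $\mathcal M_u$ be the
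set of vectors $\alpha\in\Z_{\ge0}^{D+1}$ with sum $u$ whose last $D$ entries are the exponents
of a standard monomial. Then $|\mathcal M_u|=H(u)$. Let each $\alpha\in\mathcal M_{u+1}$ send
weight $\alpha_i$ to the vector obtained by lowering its $i$th entry by one. Each $\alpha$ sends
$u+1$ in total, and each $\beta\in\mathcal M_u$ receives at most $\sum_i(\beta_i+1)=u+D+1$. Thus
$(u+1)H(u+1)\le(u+D+1)H(u)$.

For (II), the graded ring $\bigoplus_i\fm_x^i/\fm_x^{i+1}$ has Krull dimension $e$. By Noether
normalization it contains a polynomial ring in $e$ elements of degree one. Hence
$\dim A/\fm_x^\mu\ge\binom{\mu+e-1}{e}\ge\mu^e/e!$.

For (III), the Chinese remainder theorem shows that $A$ maps onto the direct sum. Every
polynomial is a linear combination of products
$\prod_{i=1}^D(X_i^q-X_i)^{\gamma_i}X_i^{\beta_i}$ with all $\beta_i<q$. Those with
$\sum_i\gamma_i\ge\mu$ map to zero, and the others have degree at most $q(\mu+D)$.
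\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:matching}]
Put $K=2D(D+2)^{D+1}D!$. We show by induction on $e$ that if the lines of an induced matching of
size $L\ge1$, extended to $\overline{\F}_q$, all lie in $V$, then
\begin{equation}\label{eq:claim}
L\le2K\Delta\,q^{e-2^{1-e}}.
\end{equation}
The lemma is the case $V=\overline{\F}_q^{\,D}$. If $e=1$, then $V$ is a line and $L=1$.

Let $e\ge2$. We may assume that $L>K\Delta q^{e-1}$. Lemma~\ref{lem:hilbert}(III) with $\mu=1$,
together with \eqref{eq:chardin}, gives $L\le K\Delta q^e$. Hence the integer
$\mu=\lfloor K\Delta q^e/L\rfloor+1$ satisfies
\[
\mu\le q,\qquad K\Delta q^e<L\mu\le2K\Delta q^e .
\]
Put $U=q(\mu+D)$ and $T=\mu(q-1)-1$. Then $U-T\le(D+2)q$, $T+1\ge\mu q/2$, and
$U+1\le(D+2)\mu q$. By Lemma~\ref{lem:hilbert}(I) and \eqref{eq:chardin},
\[
H(U)-H(T)\le\frac{(U-T)\,D\,H(U)}{T+1}\le2D(D+2)^{e+1}\Delta\mu^{e-1}q^e<\frac{L\mu^e}{e!}.
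\]
Let $P=(V\cap\F_q^D)\setminus\{x_1,\dots,x_L\}$. By Lemma~\ref{lem:hilbert}(II) and (III),
\[
\sum_{x\in P}\dim A/\fm_x^\mu\le H(U)-\frac{L\mu^e}{e!}<H(T).
\]
So some nonzero $g\in A_{\le T}$ lies in $\fm_x^\mu$ for every $x\in P$.

Each line $\lambda_i$ contains $q-1$ points of $P$. The restriction of $g$ to $\lambda_i$ has degree
less than $\mu(q-1)$ and vanishes to order at least $\mu$ at each of these points, so it is zero.
Thus every $\lambda_i$ lies in a component of $V\cap\{g=0\}$. Assign each line to one such component.
A subfamily of an induced matching is an induced matching, so the induction hypothesis and B\'ezout's
inequality give
\[
L\le2K\,\Delta\mu q\cdot q^{e-1-2^{2-e}}\le\frac{4K^2\Delta^2q^{2e-2^{2-e}}}{L}.
\]
This is \eqref{eq:claim}.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and A. Shapira, ``On an extremal hypergraph problem of Brown, Erd\H{o}s and
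S\'os,'' \emph{Combinatorica}, vol. 26, no. 6, pp. 627--645, 2006.

\bibitem{Beh} F. A. Behrend, ``On sets of integers which contain no three terms in arithmetical
progression,'' \emph{Proc. Nat. Acad. Sci. USA}, vol. 32, pp. 331--332, 1946.

\bibitem{BS} S. Bezzateev and N. Shekhunova, ``Class of generalized Goppa codes perfect in weighted
Hamming metric,'' \emph{Des. Codes Cryptogr.}, vol. 66, pp. 391--399, 2013.

\bibitem{CMST} H. Cai, Y. Miao, M. Schwartz, and X. Tang, ``On optimal locally repairable codes with
super-linear length,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 8, 2020; arXiv:1812.11942.

\bibitem{CS} H. Cai and M. Schwartz, ``On optimal locally repairable codes and generalized sector-disk
codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 2, 2021; arXiv:2001.02909.

\bibitem{CY} T.-W. Chao and H.-H. H. Yu, ``Finite field Nikodym problem for spread line sets,''
arXiv:2601.20851, 2026.

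\bibitem{Ch} M. Chardin, ``Une majoration de la fonction de Hilbert et ses cons\'equences pour
l'interpolation alg\'ebrique,'' \emph{Bull. Soc. Math. France}, vol. 117, no. 3, pp. 305--318, 1989.

\bibitem{GHSY} P. Gopalan, C. Huang, H. Simitci, and S. Yekhanin, ``On the locality of codeword
symbols,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 11, pp. 6925--6934, 2012.

\bibitem{GJ} W. T. Gowers and B. Janzer, ``Generalizations of the Ruzsa-Szemer\'edi and rainbow Tur\'an
problem for cliques,'' \emph{Combin. Probab. Comput.}, vol. 30, no. 4, 2021.

\bibitem{GXY} V. Guruswami, C. Xing, and C. Yuan, ``How long can optimal locally repairable codes be?''
\emph{IEEE Trans. Inf. Theory}, vol. 65, no. 6, pp. 3662--3670, 2019.

\bibitem{Har} R. Hartshorne, \emph{Algebraic Geometry}. New York: Springer, 1977.

\bibitem{HPVZ} Z. Hunter, C. Pohoata, J. Verstra\"ete, and S. Zhang, ``Large point-line matchings and
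small Nikodym sets,'' arXiv:2601.19879, 2026.

\bibitem{IZ} F. Ihringer and Y. Zhou, ``On the construction of large local arcs,'' arXiv:2602.23692, 2026.

\bibitem{Jin} L. Jin, ``Explicit construction of optimal locally recoverable codes of distance 5 and 6 via
binary constant weight codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 8, pp. 4658--4663, 2019.

\bibitem{KWG} X. Kong, X. Wang, and G. Ge, ``New constructions of optimal locally repairable codes with
super-linear length,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 10, 2021; arXiv:2012.15094.

\bibitem{LWXY} S. Liu, T. Wu, C. Xing, and C. Yuan, ``Upper bounds on maximum lengths of Singleton-optimal
locally repairable codes,'' arXiv:2207.05417, 2022.

\bibitem{P} C. Pohoata, ``The sharp exponent for the minimal distance problem,'' arXiv:2607.20422, 2026.

\bibitem{PKLK} N. Prakash, G. M. Kamath, V. Lalitha, and P. V. Kumar, ``Optimal linear codes with a
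local-error-correction property,'' in \emph{Proc. IEEE ISIT}, 2012.

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, ``Triple systems with no six points carrying three
triangles,'' in \emph{Combinatorics}, Colloq. Math. Soc. J\'anos Bolyai, vol. 18, pp. 939--945, 1978.

\bibitem{ST} C. Shangguan and I. Tamo, ``Sparse hypergraphs with applications to coding theory,''
\emph{SIAM J. Discrete Math.}, vol. 34, no. 3, 2020; arXiv:1902.05903.

\bibitem{XY} C. Xing and C. Yuan, ``Construction of optimal locally recoverable codes and connection with
hypergraph,'' in \emph{Proc. ICALP}, 2019; arXiv:1811.09142.

\end{thebibliography}
\end{document}
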